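\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Gam}{\Gamma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\len}[1]{\lVert #1\rVert}
\newcommand{\cyc}{\overset{\circ}{\Longrightarrow}}
\newcommand{\nf}{\mathrm{nf}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Cyclic rewriting and conjugacy for\\ arbitrary geodesic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conjugacy theorem of Diekert, Duncan and Myasnikov for pregroups concerns
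rewriting rules of length two. We extend it to all geodesic rewriting systems
for groups, confluent or not, with rules of length at most $m$. Over an
inverse-closed alphabet, conjugate cyclically reduced words of length at least
$m$ differ by a cyclic permutation and one conjugation, which is absorbed by the
first and last $2m-3$ letters. This number is optimal for every $m$. We also show
that every geodesically perfect system with rules of bounded length remains so on
cyclic words after completion on short words, and we solve the conjugacy problem
in time linear in the words and polynomial in the rewriting system.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A rewriting system is geodesic if its length reducing rules suffice to shorten
every word that can be shortened at all. It is geodesically perfect if it is
confluent as well. Finite geodesic systems for groups present exactly the
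finitely generated virtually free groups \cite{GHHR,ddm10}. Infinite ones arise
from amalgams, HNN-extensions and, more generally, the pregroups of Stallings
\cite{Stallings}. The system of a pregroup is special in that its left-hand
sides have length two.

Diekert, Duncan and Myasnikov \cite{DDM} applied such systems to cyclic words.
They proved that the system of a pregroup $P$ becomes geodesically perfect on
cyclic words when certain rules between letters are added
\cite[Theorem~4.4]{DDM}. Their main theorem \cite[Theorem~4.6]{DDM} states that
if $f$ and $g$ are conjugate cyclically reduced words of length $n\ge2$, then
\begin{equation}\label{eq:ddm}
 f=[bg_1]\,g_2\cdots g_{n-1}\,[g_nb^{-1}]
\end{equation}
in the universal group, for a cyclic permutation $g_1\cdots g_n$ of $g$ and some
$b\in P$. Here each bracket is a single letter. For longer rules they show that
long cyclically reduced words have minimal length in their conjugacy classes
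\cite[Theorem~2.9]{DDM}, but their results on cyclic confluence need further
hypotheses, such as strong confluence.

We remove the restriction to rules of length two, and determine what it costs to
do so. Let a group be given by a geodesic system with left-hand sides of length
at most $m$, over an inverse-closed alphabet of any cardinality. No confluence is
assumed. Our main theorem replaces \eqref{eq:ddm} by
\begin{equation}\label{eq:new}
 f=[bg_1\cdots g_K]\,g_{K+1}\cdots g_{n-K}\,[g_{n-K+1}\cdots g_nb^{-1}],
 \qquad K=2m-3,
\end{equation}
where each bracket is a word of length $K$. This formula is for $n\ge 2K$, and a
version with subscripts read cyclically holds for all $n\ge m$. For $m=2$ we
recover \eqref{eq:ddm}. For every $m$, the value $2m-3$ is best possible, even
among finite geodesically perfect systems. If the inverses of letters are words
of length at most $\lambda$, the theorem holds with $K=(\lambda+1)(m-2)+1$, and
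for $m\ge 3$ some dependence on $\lambda$ is unavoidable.

We prove two companion results. First, every geodesically perfect system with
left-hand sides of length at most $m$ becomes geodesically perfect on cyclic
words after completion on words of length at most $2m-2$. This holds for all
monoids, and for monoids the bound is optimal. Secondly, conjugacy can be decided
in time linear in the length of the words and polynomial in the size of a finite
inverse-closed geodesic system, which is part of the input.

There is a good deal of related work. In a hyperbolic group, long conjugate words
whose cyclic permutations are geodesic have cyclic permutations that are
conjugate by a short element \cite[III.$\Gamma$.2]{BH}. What is new in
\eqref{eq:new} is the exact, length preserving form of the conjugation and the
optimal constant. Elder and Piggott \cite{EP} bound conjugators of torsion
elements for finite inverse-closed convergent length reducing systems, where
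geodesics are unique. Marquis \cite{Marquis} describes conjugacy of cyclically
reduced elements in Coxeter groups. Chouraqui \cite{Chouraqui} derives cyclic
confluence from cyclic termination and the absence of cyclic overlaps, whereas we
allow non-terminating systems and arbitrary overlaps. For general length reducing
systems, cyclic confluence is undecidable \cite{Campbell}. The linear time
algorithms of Epstein and Holt \cite{EH} and of \cite[Proposition~6.1]{DDM} are
stated for a fixed group. For monoids given by finite Church--Rosser Thue
systems, the uniform conjugacy problem is NP-complete \cite{NOW}.

Section~\ref{sec:prelim} fixes the terminology and treats completion on cyclic
words. Section~\ref{sec:cayley} shows how quickly one can pass between parallel
geodesics in the Cayley graph. The main result, Theorem~\ref{thm:main}, is proved
in Section~\ref{sec:conj}, and the examples showing its sharpness are in
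Section~\ref{sec:sharp}. The algorithm is given in Section~\ref{sec:alg}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geodesic systems}

We use the terminology of \cite{DDM}. Let $\Gam$ be an alphabet, possibly
infinite. A \emph{Thue system} is a set $S\subseteq\Gam^*\times\Gam^*$ of rules
$(\ell,r)$ with $|r|\le|\ell|$, which contains $(r,\ell)$ together with
$(\ell,r)$ whenever $|r|=|\ell|$. Put $m=m(S)=\sup\{|\ell|:(\ell,r)\in S\}$. All
our systems are \emph{standard}, meaning that no left-hand side is empty and
$2\le m<\infty$.

The length of a word $u$ is $|u|$. For an element or word $u$, we write $\len u$
for the length of a shortest word equal to $u$ in the monoid $\Gam^*/S$. A word
$u$ is \emph{geodesic} if $|u|=\len u$. The system is \emph{geodesic} if a length
reducing rule applies to every non-geodesic word. It is \emph{geodesically
perfect} if in addition it is confluent, that is, any two words equal in
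$\Gam^*/S$ can be rewritten to a common word.

\begin{lemma}\label{lem:glue}
Let $S$ be geodesic. If $xy$ and $yz$ are geodesic words and $|y|\ge m-1$, then
$xyz$ is geodesic.
\end{lemma}

\begin{proof}
Every factor of $xyz$ of length at most $m$ lies in $xy$ or in $yz$, so no length
reducing rule applies.
\end{proof}

In metric graph theory this property is called the $(m-2,0)$-bow metric
\cite{DDHV}.

\subsection{Cyclic words and cyclic rewriting}

A \emph{cyclic word} is a word considered up to cyclic permutation. We picture it
as a labelled cycle. There is a \emph{step} $u\cyc v$ if $u$ and $v$ have cyclic
permutations $\ell w$ and $rw$ with $(\ell,r)\in S$. A \emph{chain} is a sequence
of cyclic words in which consecutive terms differ by a step in one direction or
the other. Words joined by a chain are \emph{cyclically equivalent}. If
$\Gam^*/S$ is a group, this relation is conjugacy: steps preserve conjugacy
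classes, and $xux'$ is a cyclic permutation of $ux'x$.

A word is \emph{cyclically reduced} if no length reducing step applies to it. It
is \emph{straight} if all its powers are geodesic, and \emph{short} if its length
is at most $2m-2$. The next lemma restates the argument of
\cite[Theorem~2.9]{DDM}.

\begin{lemma}\label{lem:straight}
Let $S$ be geodesic.
\begin{enumerate}[1.)]
\item If $u$ is cyclically reduced and not straight, then $|u|<m$, and some
cyclic permutation of $u$ is a prefix of a left-hand side.
\item A straight word has minimal length in its cyclic equivalence class.
\end{enumerate}
\end{lemma}

\begin{proof}
In 1.), some power of $u$ contains the left-hand side of a length reducing rule,
and this left-hand side must be longer than $u$. For 2.), put
$\tau(u)=\lim_N\len{u^N}/N$, which exists by subadditivity. Since
$(xy)^{N+1}=x(yx)^Ny$, the function $\tau$ is constant on cyclic equivalence
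classes. Moreover $\tau(u)\le|u|$, with equality if $u$ is straight.
\end{proof}

\subsection{Cyclic geodesically perfect systems}

Let $C^\ddag(S)$ consist of all steps, together with the rules $u\to v$ on cyclic
words such that $|v|\le|u|<2m-2$ and $u$ is joined to $v$ by a chain of short
words. If $\Gam$ and $S$ are finite, the additional rules are found by searching
a finite graph. For $m=2$ they involve only words of length at most one, as in
\cite{DDM}.

We call $C^\ddag(S)$ \emph{geodesically perfect} if two conditions hold. Every
cyclic word to which none of its length reducing rules applies has minimal length
in its class, and any two words of minimal length in a class are connected by its
length preserving rules. These conditions imply confluence.

\begin{theorem}\label{thm:perfect}
Let $S$ be any standard geodesically perfect Thue system.
\begin{enumerate}[1.)]
\item Cyclically equivalent words $u$ and $v$ are joined by a chain of words of
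length at most $\max\{|u|,|v|,2m-2\}$.
\item The system $C^\ddag(S)$ is geodesically perfect.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n\ge2m-1$, and call a chain \emph{low} if all its words have length less
than $n$. We claim the following.

\emph{Suppose that $|w|=n$, that $w\cyc p$ is length reducing, and that
$w\cyc w'$ is any step. Then there is a word $p'$, joined to $p$ by a low chain,
such that $p'=w'$ or $w'\cyc p'$ is a length reducing step.}

The two left-hand sides have at most $2(m-1)<n$ interior vertices on the cycle
$w$. Cut the cycle at a vertex interior to neither. Both steps then become
rewritings of one ordinary word, so we may regard $p$ and $w'$ as ordinary words
that are equal in $\Gam^*/S$. If $|w'|<n$, put $p'=w'$. Otherwise $w'$ is not
geodesic, and a length reducing rule takes it to some $p'$. By confluence, $p$
and $p'$ rewrite to a common word. As no rule increases length, this gives a low
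chain and proves the claim.

Now take a chain from $u$ to $v$ whose longest words have length
$n>\max\{|u|,|v|,2m-2\}$. Let $w_1,\dots,w_s$ be a maximal segment of words of
length $n$, with shorter neighbours $w_0$ and $w_{s+1}$. Length preserving rules
are symmetric, so $w_1\cyc w_0$ and $w_i\cyc w_{i+1}$ for $1\le i\le s$. Applying
the claim successively at $w_1,\dots,w_s$ gives a low chain from $w_0$ to
$w_{s+1}$. Thus all words of length $n$ can be removed, and 1.) follows by
induction.

For 2.), let no length reducing rule of $C^\ddag(S)$ apply to $u$, and let $v$
have minimal length in the class of $u$. If $|u|<2m-2$, then $u\to v$ is a rule
by 1.), so $|u|=|v|$. If $|u|\ge2m-2\ge m$, then $u$ has minimal length by
Lemma~\ref{lem:straight}. All words in the chain given by 1.) then have length
$|u|$, so all its steps preserve length.
\end{proof}

\begin{example}\label{ex:monoid}
The number $2m-2$ in 1.) cannot be lowered. Put $n=2m-2$. Let $M$ be the monoid
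consisting of a zero and the factors of length at most $n$ of
$(a_1\cdots a_n)^\infty$. The product is concatenation if the result is such a
factor, and zero otherwise. Use the letters $a_1,\dots,a_n,c,c',0$, where $c$ and
$c'$ stand for the left-hand sides of the rules
\[a_1\cdots a_m\to c,\qquad a_m\cdots a_na_1\to c'.\]
Add the rules $w\to0$ for all words $w$ that are zero in $M$ and satisfy
$2\le|w|\le m$.

An irreducible word of length greater than $m$ contains none of $c,c',0$. It is
therefore a factor of $(a_1\cdots a_n)^\infty$, and has length less than $n$
because it avoids the two displayed left-hand sides. Hence $0$ is the only
irreducible word representing zero. A non-zero element of $M$ contains at most
one occurrence of a displayed left-hand side, so it too has a unique irreducible
representative. Thus the system is geodesically perfect. The class of
$a_1\cdots a_n$ contains just two other cyclic words, $ca_{m+1}\cdots a_n$ and
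$c'a_2\cdots a_{m-1}$. They have length $m-1$, and every chain between them
passes through $a_1\cdots a_n$.
\end{example}

\begin{remark}
Confluence alone is not enough in Theorem~\ref{thm:perfect}, even for groups.
Present $\ZZ\times S_3$ by the multiplication table of $S_3$, free cancellation
of $t^{\pm1}$, and commutation of $t^{\pm1}$ with the other letters. This is a
confluent Thue system with $m=2$. For distinct transpositions $s,s'$, the cyclic
words $t^ns$ and $t^ns'$ are conjugate, but each rewrites only to itself.
\end{remark}

\section{Parallel geodesics in the Cayley graph}\label{sec:cayley}

In this section and the next, $S$ is a standard geodesic Thue system and
$G=\Gam^*/S$ is a group. Let $\lambda\ge1$ be an integer with
$\len{a^{-1}}\le\lambda$ for all $a\in\Gam$, and put
\[K=(\lambda+1)(m-2)+1.\]
For an inverse-closed alphabet we have $\lambda=1$ and $K=2m-3$. If $m=2$ then
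$K=1$, and in this case we need not assume that $\lambda$ exists.

The Cayley graph has an edge from $x$ to $xa$ for $x\in G$ and $a\in\Gam$. Paths
are directed, and $d(x,y)=\len{x^{-1}y}$ is the directed distance. The vertices
of a path $\alpha$ are written $\alpha_i$.

\begin{lemma}\label{lem:switch}
Let $\alpha$ and $\beta$ be geodesics of length $N$ from $x$ to $y$. If
$0\le i$ and $i+K\le j\le N$, then $d(\alpha_i,\beta_j)=j-i$.
\end{lemma}

\begin{proof}
Define the \emph{defect} of an edge from $v$ to $v'$ to be $1+d(x,v)-d(x,v')$.
This is a non-negative integer, and we call the edge \emph{tight} if it is zero.
Fix $i$. The defects along any geodesic from $\alpha_i$ to $\beta_j$ add up to
\[\delta_j=d(\alpha_i,\beta_j)-(j-i).\]
Note that $\delta_N=0$. Suppose that some $\delta_j$ is positive, and take the
largest such $j$. We must show that $j-i<K$, so we may assume $j\ge i$.

We claim that \emph{no geodesic $\gamma$ from $\alpha_i$ to $\beta_j$ contains
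$m-1$ consecutive tight edges}. Suppose that $\gamma=\gamma'\theta\gamma''$,
where $\theta$ consists of $m-1$ tight edges. Let $\sigma$ be a geodesic from $x$
to the start of $\theta$, and let $\beta'$ be the part of $\beta$ from $\beta_j$
to $y$. Both $\sigma\theta$ and $\theta\gamma''$ are geodesic. By
Lemma~\ref{lem:glue}, so is $\sigma\theta\gamma''$, which therefore has length
$j$. Hence $\sigma\theta\gamma''\beta'$ has length $N$ and is geodesic. Applying
Lemma~\ref{lem:glue} to $\gamma'\theta$ and $\theta\gamma''\beta'$ shows that
$\gamma\beta'$ is a geodesic from $\alpha_i$ to $y$. Its length is
$N-i+\delta_j>d(\alpha_i,y)$, a contradiction.

Now let $\gamma$ be such a geodesic, and let $e$ be the number of its edges that
are not tight. Then $e\le\delta_j$, and the claim gives
$|\gamma|\le e+(e+1)(m-2)$. Therefore
\[j-i=|\gamma|-\delta_j\le(\delta_j+1)(m-2).\]
This finishes the proof if $m=2$ or $\delta_j\le\lambda$.

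In the remaining case, use $\delta_{j+1}=0$ to obtain a path of $j+1-i$ tight
edges from $\alpha_i$ to $\beta_{j+1}$. Continue it to $\beta_j$ with at most
$\lambda$ further edges. Since $\delta_j\ge\lambda+1$, the resulting path is
geodesic. The claim gives $j+1-i\le m-2$, so again $j-i<K$.
\end{proof}

The \emph{line} of a non-empty word $g$ through $c\in G$ is the bi-infinite path
$\beta$ with $\beta_0=c$ that reads $\cdots ggg\cdots$, with a copy of $g$
starting at $c$.

\begin{lemma}\label{lem:lines}
Let $f$ and $g$ be non-empty straight words with $f=cgc^{-1}$ in $G$. Let
$\alpha$ be the line of $f$ through $1$, and $\beta$ the line of $g$ through $c$.
After a shift of the indices of $\beta$, we have
\[d(\alpha_i,\beta_j)=d(\beta_i,\alpha_j)=j-i\qquad\text{whenever }j-i\ge K.\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:straight}, $f$ and $g$ have the same length $n$. Left
multiplication by $f$ shifts both lines by $n$. So the functions
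\[\mu(i,j)=d(\alpha_i,\beta_j)-(j-i),\qquad
  \nu(j',i')=d(\beta_{j'},\alpha_{i'})-(i'-j')\]
are unchanged when $n$ is added to both arguments. Given two pairs $(i,j)$ and
$(j',i')$, translate the second by a multiple of $n$ so that $j'\ge j+m-1$ and
$i'\ge i$. Let $\pi$ follow a geodesic from $\alpha_i$ to $\beta_j$, then $\beta$
up to $\beta_{j'}$, and then a geodesic to $\alpha_{i'}$. We have
\[|\pi|=\mu(i,j)+\nu(j',i')+(i'-i),\qquad d(\alpha_i,\alpha_{i'})=i'-i.\]
Hence $\mu(i,j)+\nu(j',i')\ge0$ for all pairs. So $\mu$ and $\nu$ are bounded
below, and attain their minima $\mu_0$ and $\nu_0$.

Choose the two pairs to attain these minima. The part of $\pi$ from $\alpha_i$ to
$\beta_{j'}$ is geodesic, because $\mu(i,j')\ge\mu_0$. The part from $\beta_j$ to
$\alpha_{i'}$ is geodesic, because $\nu(j,i')\ge\nu_0$. By Lemma~\ref{lem:glue},
$\pi$ is geodesic, so $\mu_0+\nu_0=0$. Shift the indices of $\beta$ so that
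$\mu_0=\nu_0=0$.

Now $\pi$ and a segment of $\alpha$ are geodesics from $\alpha_i$ to
$\alpha_{i'}$, and $\pi$ reaches $\beta_t$ after $t-i$ edges for $j\le t\le j'$.
We may translate $(i,j)$ arbitrarily far to the left and $(j',i')$ arbitrarily
far to the right. The result follows from Lemma~\ref{lem:switch}, applied to
these two geodesics in both orders.
\end{proof}

\section{Conjugacy in groups with geodesic systems}\label{sec:conj}

\begin{definition}
Let $g=g_1\cdots g_n$ be a word, with subscripts read modulo $n$, and let
$k\ge0$. An element $f\in G$ is a \emph{preconjugate of $g$ of depth $k$} if
there is $b\in G$ such that
\[f=bgb^{-1},\qquad \len{bg_1\cdots g_k}\le k,\qquad
  \len{g_{n-k+1}\cdots g_nb^{-1}}\le k.\]
\end{definition}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $S$ be a standard geodesic Thue system presenting a group $G$. Let $f$ and
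$g$ be cyclically reduced words that are conjugate in $G$, and suppose that
$n=|g|\ge m$. Then $|f|=n$, and $f$ is a preconjugate of depth
$K=(\lambda+1)(m-2)+1$ of a cyclic permutation $g_1\cdots g_n$ of $g$.

In particular, if $n\ge2K$ then
\[f=[bg_1\cdots g_K]\,g_{K+1}\cdots g_{n-K}\,[g_{n-K+1}\cdots g_nb^{-1}]\in G\]
for some $b\in G$, where each bracket is represented by a word of length $K$. For
an inverse-closed alphabet, $K=2m-3$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:straight}, $g$ is straight and so $|f|\ge n\ge m$. Then $f$ is
straight too, and $|f|=n$. Take $\alpha$ and $\beta$ as in
Lemma~\ref{lem:lines}, with the shifted indices. Put $b=\beta_0$, and let
$g_1\cdots g_n$ be the label of $\beta$ from $\beta_0$ to $\beta_n$. This is a
cyclic permutation of $g$, and $fb=\beta_n=bg_1\cdots g_n$. Since $\alpha_0=1$
and $\alpha_n=f=\beta_nb^{-1}$, we have
\[bg_1\cdots g_K=\alpha_0^{-1}\beta_K,\qquad
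  g_{n-K+1}\cdots g_nb^{-1}=\beta_{n-K}^{-1}\alpha_n.\]
Both elements have length $K$ by Lemma~\ref{lem:lines}.
\end{proof}

\begin{corollary}\label{cor:transpose}
In the situation of Theorem~\ref{thm:main}, there are a cyclic permutation $g'$
of $g$ and a word $z$ of length $K$ with $fz=zg'$ in $G$. If $n\ge2K$, there is
also a word $t$ of length $n-K$ such that $f=zt$ and $g'=tz$ in $G$.
\end{corollary}

\begin{proof}
Let $g'$ be the label of $\beta$ from $\beta_K$ to $\beta_{K+n}$. Let $z$ and $t$
label geodesics from $\alpha_0$ to $\beta_K$ and from $\beta_K$ to $\alpha_n$.
Their lengths are given by Lemma~\ref{lem:lines}.
\end{proof}

Thus, for long cyclically reduced words, conjugacy is one transposition of
geodesic words, up to a cyclic permutation of $g$. This is the analogue of the
familiar criterion in free groups.

\begin{remark}
The system of a pregroup $P$ is geodesic with $m=2$ \cite[Theorem~3.4]{DDM}, so
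$K=1$. In this case $g_ng_1$ and $[g_nb^{-1}][bg_1]$ are reduced words for the
same element. By Stallings' theorem one is an interleaving of the other, and
hence $b\in P$. This recovers \eqref{eq:ddm}.
\end{remark}

Cyclically reduced words of length less than $m$ take the place of the letters of
a pregroup. When $S$ is geodesically perfect, Theorem~\ref{thm:perfect} shows
that two of them are conjugate exactly when they are joined by a chain of short
words.

\section{Sharpness of the conjugacy theorem}\label{sec:sharp}

\subsection{From graphs to groups}\label{sec:graphs}

Let $Y$ be a strongly connected directed graph with at least two vertices and
without loops or multiple edges. Assume:
\begin{itemize}
\item[$(\mathrm L_m)$] a path in $Y$ is geodesic whenever all its subpaths of
length at most $m$ are geodesic.
\end{itemize}
Let a group $T$, trivial or infinite cyclic, act on $Y$, freely on vertices and
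with finitely many orbits of vertices and edges. Choose a representative $v$ of
each vertex orbit, and form the free product of $T$ with the free group on
symbols $z_v$. This is a free group. Put $\phi(tv)=tz_v$ for $t\in T$, and label
the edge from $p$ to $q$ by $\phi(p)^{-1}\phi(q)$. Two edges have the same label
exactly when they lie in the same orbit. Let $\Gam$ be the set of labels. Since
$Y$ is strongly connected, the monoid $G$ generated by $\Gam$ is a group.

Split a word over $\Gam$ into \emph{blocks}, cutting between two letters whenever
the terminal vertex orbit of the first differs from the initial vertex orbit of
the second. Each block labels a path in $Y$, unique up to $T$. Its value is
$\phi(p)^{-1}\phi(q)$, where $p$ and $q$ are the ends of the path. If none of
these paths is closed, the values have the form $z_u^{-1}tz_v\ne1$, and there is
no cancellation between consecutive values. Their product then determines their
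sequence.

It follows that a word is geodesic if and only if all its blocks label geodesics
of $Y$. It also follows that the blocks of two geodesic words for the same
element have the same values. In particular,
\begin{equation}\label{eq:dist}
\len{\phi(p)^{-1}\phi(q)}=d_Y(p,q).
\end{equation}

Let $S(Y,m)$ consist of all pairs $(\ell,r)$ of distinct words, equal in $G$,
with $|r|\le|\ell|\le m$. By $(\mathrm L_m)$, its rules shorten every
non-geodesic word. In particular they take every word representing $1$ to the
empty word, so they present $G$. Thus $S(Y,m)$ is a finite standard geodesic Thue
system whose longest left-hand sides have length $m$. It is geodesically perfect
if any two geodesics of $Y$ with the same ends can be transformed into each other
by exchanging subpaths of length at most $m$.

\subsection{Inverse-closed alphabets}

\begin{theorem}\label{thm:sharp}
For every $m\ge2$ there is a finite geodesically perfect system $S$ for a group,
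over an inverse-closed alphabet and with $m(S)=m$, that has the following
property. For every even $n\ge m$ there are conjugate cyclically reduced words
$f$ and $g$ of length $n$ such that:
\begin{enumerate}[1.)]
\item $f$ is not a preconjugate of depth less than $2m-3$ of any cyclic
permutation of $g$;
\item every element conjugating a cyclic permutation of $g$ to $f$ has length at
least $2m-4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $k=m-1$. The vertices of $Y$ are the pairs $(i,y)\in\ZZ\times\{0,\dots,2k\}$
with $i\equiv y\pmod 2$. Two vertices are joined by a \emph{diagonal} if both
coordinates differ by one. In addition, $(i,k-1)$ and $(i,k+1)$ are joined by a
\emph{chord}. All edges are taken in both directions. Let $T$ be generated by
$t\colon(i,y)\mapsto(i+2,y)$.

The second coordinate projects $Y$ to the graph $Q$ obtained from the path
$0,1,\dots,2k$ by joining $k-1$ to $k+1$. Let $\rho$ be the distance in $Q$.
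Geodesics in $Q$ are monotone and are determined by their ends. We have
\begin{equation}\label{eq:strip}
d_Y\bigl((i,y),(i',y')\bigr)=\max\{|i-i'|,\rho(y,y')\}.
\end{equation}
The right-hand side is clearly a lower bound. If $|i-i'|\ge|y-y'|$, it is
attained by $|i-i'|$ diagonals. Otherwise $|y-y'|\ge|i-i'|+2$. We can then lift
the geodesic of $Q$, which has $|y-y'|$ or $|y-y'|-2$ edges other than the chord,
choosing the horizontal directions of the diagonals so as to arrive at $i'$.

\emph{Condition $(\mathrm L_m)$.} Let $\pi$ have length at least $k+1$, and
suppose that all its subpaths of length $k+1$, which we call windows, are
geodesic. By \eqref{eq:strip}, each window is strictly monotone in $i$ or
projects to a geodesic of $Q$. Every subinterval of $[0,2k]$ of length $k+1$
contains $[k-1,k+1]$, so a window of the second kind contains a chord.

If $\pi$ has no chord, it is therefore strictly monotone in $i$, and so geodesic.
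Suppose that $\pi$ has a chord. A window containing this chord projects to a
geodesic of $Q$, so it has at most $k-1$ edges on either side of the chord. The
chord is thus neither its first nor its last edge, and lies in the neighbouring
windows too. Hence all windows contain the chord. So $\pi$ is monotone in $y$ and
projects to a geodesic of $Q$, which proves that $\pi$ is geodesic.

\emph{Confluence.} If $|i-i'|\ge|y-y'|$, the geodesics from $(i,y)$ to $(i',y')$
are the lattice paths in the strip that consist of diagonals and are monotone in
$i$. Any two are connected by flipping corners, and each flip exchanges two edges.
Otherwise all these geodesics project to the same geodesic of $Q$, and differ
only in the order of the horizontal directions of their diagonals. Interchanging
two successive directions affects two edges, or three if the chord lies between
them. The latter occurs only for $k\ge2$. Hence $S=S(Y,m)$ is geodesically
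perfect.

\emph{The words.} Let $\alpha_i=(i,0)$ and $\beta_i=(i,2k)$ for even $i$, and let
$\alpha_i=(i,1)$ and $\beta_i=(i,2k-1)$ for odd $i$. Let $f$ and $g$ be the
labels of $\alpha$ and $\beta$ between the indices $0$ and $n$. They are
straight. The value of $f$ is $\phi(\alpha_0)^{-1}t^{n/2}\phi(\alpha_0)$, and the
cyclic permutation $g'$ of $g$ read from $\beta_j$ has value
$\phi(\beta_j)^{-1}t^{n/2}\phi(\beta_j)$. So $f$ and $g$ are conjugate in $G$.

Suppose that $f=bg'b^{-1}$. The centraliser of $t^{n/2}$ in the free group is
$T$. So, after changing $j$ by an even number, $b=\phi(\alpha_0)^{-1}\phi(\beta_j)$.
By \eqref{eq:dist} and \eqref{eq:strip}, $\len b\ge2k-2=2m-4$, which proves 2.).

If $b$ gives a preconjugation of depth $s$, then
$d_Y(\alpha_0,\beta_{j+s})\le s$ and $d_Y(\beta_{j-s},\alpha_0)\le s$. The first
coordinate forces $j=0$. If $s$ is even, then $s\ge\rho(0,2k)=2k-1$. If $s$ is
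odd, then $s\ge\rho(0,2k-1)\ge2k-2$. In both cases $s\ge2k-1=2m-3$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:sharp} determine the optimal depth exactly.
If one asks only for a short element conjugating some cyclic permutation of $g$
to $f$, then Corollary~\ref{cor:transpose} and Theorem~\ref{thm:sharp} show that
the optimal bound on its length is $2m-4$ or $2m-3$. We have not determined which.

\subsection{Letters with long inverses}

For $m=2$ the depth in Theorem~\ref{thm:main} is independent of $\lambda$. We do
not claim that our bound is optimal for $\lambda>1$, but this independence fails
for every larger $m$.

\begin{proposition}\label{prop:lambda}
For all $N\ge m\ge3$ there are a finite geodesic system $S$ for a group, with
$m(S)=m$, and conjugate cyclically reduced words $f$ and $g$ of length $N$, such
that $f$ is not a preconjugate of depth less than $N-1$ of any cyclic permutation
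of $g$.
\end{proposition}

\begin{proof}
Put $L=2N+1$. The vertices of $Y$ are the pairs $(h,s)$ in the three sets
\[A=\{0,\dots,N\}\times\{0\},\quad B=\{0,\dots,N\}\times\{L\},\quad
  \{(\lfloor s/2\rfloor,s):0<s<L\}.\]
There is an edge from $p$ to $q\ne p$ if neither coordinate increases by more
than one. The vertex $(0,1)$ receives an edge from every other vertex, and
$(N,2N)$ sends an edge to every other vertex. The third set contains a path from
the former to the latter, so $Y$ is strongly connected. Call a path \emph{rising}
if $h$ increases along each of its edges. Rising paths are geodesic, and so are
paths along which $s$ increases at each edge.

We verify $(\mathrm L_3)$, which implies $(\mathrm L_m)$. If $p\ne q$, and
$p\in B$ or $q\in A$, then $d_Y(p,q)=\max\{1,h(q)-h(p)\}$. So a geodesic of
length at least two that starts in $B$ or ends in $A$ is rising. Let $\pi$ have
length at least three, with all subpaths of length three geodesic. Along each
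subpath of length two, one of the coordinates increases by two. If no such
subpath is rising, then $s$ increases at each edge, and $\pi$ is geodesic.

Otherwise let $p,q,q'$ be a rising subpath. We have $s\le2h+1$ outside $B$ and
$s\ge2h$ outside $A$. Since $s(q')-s(p)\le2$, it follows that $p\in B$ or
$q'\in A$. Suppose that $p\in B$. The predecessor of $p$ on $\pi$, if there is
one, also lies in $B$, because $(N,2N)$ does not start a geodesic of length two.
So the subpaths of length three that contain $p,q,q'$ start in $B$, and are
rising. If $q'\in A$, the same holds by the symmetric argument with $(0,1)$. By
induction, all of $\pi$ is rising.

Take $S=S(Y,m)$ with $T$ trivial. Let $u$ and $g$ label the two rising paths from
$x=(0,L)$ to $y=(N,0)$ whose interior vertices lie in $A$ and in $B$,
respectively. Both words are straight, with value $z_x^{-1}z_y$. Let $\alpha$ and
$\beta$ be their lines through $1$ in the Cayley graph. Let $f$ be the cyclic
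permutation of $u$ read from $\alpha_1$.

Since $z_x^{-1}z_y$ generates its own centraliser, any element conjugating a
cyclic permutation of $g$ to $f$ has the form $\alpha_1^{-1}\beta_j$, where the
permutation is read from $\beta_j$. Depth $k$ requires
$d(\alpha_1,\beta_{j+k})\le k$ and $d(\beta_{j-k},\alpha_1)\le k$. The two lines
are geodesic and meet at all indices divisible by $N$, so these inequalities
force $j=1$. But if $k<N-1$, then \eqref{eq:dist} gives
$d(\alpha_1,\beta_{1+k})=d_Y((1,0),(1+k,L))\ge L>k$.
\end{proof}

\section{The uniform conjugacy problem in virtually free groups}\label{sec:alg}

Let $S$ now be a finite standard geodesic system for a group $G$, over a finite
inverse-closed alphabet $\Gam$. Its \emph{size} is
$\sigma=|\Gam|+\sum_{(\ell,r)\in S}|\ell r|$. A search through all conjugators of
length $2m-3$ may take time exponential in $\sigma$, so we need a smaller set of
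candidates.

Let $F\subseteq G$ consist of the values of all letters and of all factors of
either side of a rule, together with their inverses. Then $1\in F$ and
$|F|=O(\sigma^2)$. Let $d_F$ be the word metric with respect to $F$, and let
$F^c$ be the set of products of $c$ elements of $F$. The following lemma is in
the spirit of the triangulation arguments of \cite{MS,GHHR}. Its point is that
the constants do not depend on $S$. Paths and geodesics still refer to $\Gam$.

\begin{lemma}\label{lem:bottle}
Let $z$ lie on a geodesic from $x$ to $y$.
\begin{enumerate}[1.)]
\item Every path from $x$ to $y$ has a vertex $v$ with $d_F(z,v)\le2$ and
$d(x,v)\ge d(x,z)-1$.
\item Every sequence $x=p_0,\dots,p_D=y$ with $d_F(p_i,p_{i+1})\le1$ has a term
$p_i$ with $d_F(z,p_i)\le3$.
\item Any two geodesics $\alpha,\beta$ from $x$ to $y$ satisfy
$d_F(\alpha_i,\beta_i)\le12$ for all $i$.
\item If $f\in G$ and $x^{-1}fx,\ y^{-1}fy\in F$, then $z^{-1}fz\in F^{15}$.
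\end{enumerate}
\end{lemma}

\begin{proof}
1.) We may assume $z\ne x$. Walk backwards along the path from $y$, keeping a
geodesic from $x$ to the current vertex and starting with the one through $z$. On
moving from $v'$ to $v$, append that edge and apply length reducing rules. At
most two are applied, since $d(x,v)\ge d(x,v')-1$. The last geodesic is trivial,
so at some move $z$ disappears. For this move $d(x,v)\ge d(x,z)-1$, and $z$ lies
on one of the left-hand sides used. The first left-hand side ends at $v$. The
second, if there is one, is not contained in the unchanged initial segment, which
is geodesic. So it ends at a vertex of the first right-hand side. In either case
$z^{-1}v\in F^2$.

2.) Each element of $F$ is represented by a word all of whose prefixes have
values in $F$. Use these words to turn the sequence into a path, and apply 1.).

3.) By symmetry, assume $d_F(x,\beta_i)\le d_F(x,\alpha_i)$. By 1.), there is
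$l\ge i$ with $d_F(\beta_i,\alpha_l)\le3$. Applying 2.) to $\alpha_i$ and a
shortest sequence from $x$ to $\alpha_l$ gives
\[d_F(x,\alpha_i)+d_F(\alpha_i,\alpha_l)\le d_F(x,\alpha_l)+6\le d_F(x,\beta_i)+9.\]
Hence $d_F(\alpha_i,\alpha_l)\le9$, and so $d_F(\alpha_i,\beta_i)\le12$.

4.) Take a shortest sequence $p_0,\dots,p_D$ as in 2.), and apply 2.) to it and
to $x,fp_0,\dots,fp_D,y$. We obtain $i$ and $j$ with $d_F(z,p_i)\le3$ and
$d_F(z,fp_j)\le4$. Since $d_F(x,p_i)=i$ and $|d_F(x,fp_j)-j|\le1$, we have
$|i-j|\le8$. Passing from $z$ to $fz$ through $fp_j$ and $fp_i$ gives
$d_F(z,fz)\le4+8+3$.
\end{proof}

\begin{theorem}\label{thm:alg}
There is an algorithm which, given $S$ as above and words $f$ and $g$, decides
whether $f$ and $g$ are conjugate in $G$ in time $\sigma^{O(1)}(|f|+|g|+1)$ on a
random access machine.
\end{theorem}

\begin{proof}
Call a running time \emph{admissible} if it is within this bound. Words can be
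reduced, or cyclically reduced, in admissible time: each rule shortens the word,
and afterwards only positions within distance $m$ of the change need to be
examined again. This solves the word problem and finds the inverse of each
letter. It also lets us list $F^c$ in polynomial time for each fixed $c$.

Order $\Gam$, and let $\nf(u)$ be the lexicographically first geodesic word equal
to $u$. It too can be computed in admissible time. Reduce $u$ to a geodesic
$u_1\cdots u_n$. Form the graph on $\{0,\dots,n\}\times F^{12}$ with an edge
labelled $a$ from $(i,e)$ to $(i+1,e')$ whenever $ea=u_{i+1}e'$ in $G$. By
Lemma~\ref{lem:bottle}.3, the paths from $(0,1)$ to $(n,1)$ spell exactly the
geodesic words equal to $u$. A backward pass marks the vertices from which
$(n,1)$ can be reached, and a greedy forward pass then finds $\nf(u)$.

Now assume that $f$ and $g$ are cyclically reduced. If one of them is empty, they
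are conjugate exactly when both are. So let both be non-empty. We can test
straightness, since a cyclically reduced word $u$ is straight exactly when
$|u|\ge m$ or $u^m$ is geodesic.

\emph{Case 1: neither word is straight.} By Lemma~\ref{lem:straight}, after
cyclic permutations we have $f,g\in F$. Suppose that $g=c^{-1}fc$. By
Lemma~\ref{lem:bottle}.4, we have $z^{-1}fz\in F^{15}$ for all $z$ on a geodesic
from $1$ to $c$. So $f$ and $g$ are conjugate if and only if they are connected
within $F^{15}$ by conjugations by letters. This can be decided in polynomial
time.

\emph{Case 2: one word, say $f$, is straight.} Suppose that $f=cgc^{-1}$. The
vertex $1$ lies on a geodesic from $f^{-N}$ to $f^N$. Another path between these
points reads a word for $c$, follows the line of $g$ through $c$, and then reads
a word for $c^{-1}$. For large $N$, its first and last parts avoid the finite set
$F^2$. By Lemma~\ref{lem:bottle}.1, the line of $g$ has a vertex $b\in F^2$.
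Hence $f$ and $g$ are conjugate if and only if $b^{-1}fb$ equals a cyclic
permutation of $g$ for some $b\in F^2$.

If $|g|<m$, we try all possibilities. Otherwise $g$ is straight, and we use
pattern matching, as in \cite{EH,DDM}. Put $n=|g|$ and compute
$w=\nf(g^2)=w_1\cdots w_{2n}$, recording the vertices $(j,e_j)$ of its path in
the graph above. The cyclic permutation of $g$ that starts after $j$ letters,
where $0\le j<n$, equals $e_jw_{j+1}\cdots w_{j+n}e_{j+n}^{-1}$. Factors of
normal forms are normal forms. So this permutation equals $b^{-1}fb$ if and only
if
\[w_{j+1}\cdots w_{j+n}=\nf(e_j^{-1}b^{-1}fb\,e_{j+n}).\]
For each triple $(e,b,e')\in F^{12}\times F^2\times F^{12}$, compute
$\nf(e^{-1}b^{-1}fbe')$. If it has length $n$, find all its occurrences in $w$ in
linear time \cite{KMP}, and check for each starting position $j<n$ whether
$e_j=e$ and $e_{j+n}=e'$. There are polynomially many triples, so the total time
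is admissible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH}
M.~R. Bridson and A.~Haefliger.
\newblock {\em Metric Spaces of Non-Positive Curvature}.
\newblock Springer, 1999.

\bibitem{Campbell}
G.~Campbell.
\newblock Undecidability of confluence for binary length-reducing cycle rewriting.
\newblock arXiv:2608.18859, 2026.

\bibitem{Chouraqui}
F.~Chouraqui.
\newblock The Knuth--Bendix algorithm and the conjugacy problem in monoids.
\newblock {\em Semigroup Forum}, 82:181--196, 2011.

\bibitem{ddm10}
V.~Diekert, A.~J. Duncan, and A.~G. Myasnikov.
\newblock Geodesic rewriting systems and pregroups.
\newblock In {\em Combinatorial and Geometric Group Theory}, pages 55--91.
Birkh\"auser, 2010.

\bibitem{DDM}
V.~Diekert, A.~J. Duncan, and A.~G. Myasnikov.
\newblock Cyclic rewriting and conjugacy problems.
\newblock arXiv:1206.4431, 2012.

\bibitem{DDHV}
F.~F. Dragan, G.~Ducoffe, M.~Habib, and L.~Viennot.
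\newblock Bow metrics and hyperbolicity.
\newblock arXiv:2411.16548, 2024.

\bibitem{EP}
M.~Elder and A.~Piggott.
\newblock On groups presented by inverse-closed finite convergent
length-reducing rewriting systems.
\newblock arXiv:2106.03445, 2021.

\bibitem{EH}
D.~Epstein and D.~Holt.
\newblock The linearity of the conjugacy problem in word-hyperbolic groups.
\newblock {\em Internat. J. Algebra Comput.}, 16:287--306, 2006.

\bibitem{GHHR}
R.~H. Gilman, S.~Hermiller, D.~F. Holt, and S.~Rees.
\newblock A characterisation of virtually free groups.
\newblock {\em Arch. Math. (Basel)}, 89:289--295, 2007.

\bibitem{KMP}
D.~Knuth, J.~H. Morris, and V.~Pratt.
\newblock Fast pattern matching in strings.
\newblock {\em SIAM J. Comput.}, 6:323--350, 1977.

\bibitem{Marquis}
T.~Marquis.
\newblock Cyclically reduced elements in Coxeter groups.
\newblock arXiv:1812.02543, 2018.

\bibitem{MS}
D.~E. Muller and P.~E. Schupp.
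\newblock Groups, the theory of ends, and context-free languages.
\newblock {\em J. Comput. System Sci.}, 26:295--310, 1983.

\bibitem{NOW}
P.~Narendran, F.~Otto, and K.~Winklmann.
\newblock The uniform conjugacy problem for finite Church--Rosser Thue systems is
NP-complete.
\newblock {\em Information and Control}, 63:58--66, 1984.

\bibitem{Stallings}
J.~R. Stallings.
\newblock {\em Group Theory and Three-Dimensional Manifolds}.
\newblock Yale University Press, 1971.

\end{thebibliography}

\end{document}
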